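\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Contractible sets of prescribed order in 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a 3-connected graph. A non-empty set $W\subset V(G)$ is {\it contractible} if $G[W]$ is connected and $G-W$ is 2-connected. In 1994, McCuaig and Ota conjectured that, for every $k$, all sufficiently large 3-connected graphs have a contractible set of order $k$. This is known for $k\le 5$. In this paper, we prove the conjecture for every $k$ in two classes of graphs, with no restriction on the degrees. The first consists of the graphs of treewidth three, where $4k+1$ vertices suffice. The second consists of the graphs in which no set of at most four vertices separates two sets of $k$ other vertices. The general conjecture remains open.
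\end{abstract}
\end{frontmatter}

\section{Introduction}

All graphs are finite and simple, and undefined terms follow \cite{diestel}. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. We write $X+x$ for $X\cup\{x\}$ when $x$ is a vertex, and we identify a component with its vertex set. For sets of integers, $A+B$ is the sumset, $t+A$ is a translate, and $[p,q]=\{p,p+1,\ldots,q\}$.

Let $G$ be a 3-connected graph. A non-empty set $W\subset V(G)$ is \textit{contractible} if $G[W]$ is connected and $G-W$ is 2-connected. Tutte's theorem on contractible edges \cite{tutte61} says that $G$ has a contractible set of order two unless $G=K_4$. McCuaig and Ota found a contractible set of order three in every 3-connected graph on at least nine vertices, and proposed the following.

\begin{conj}[\cite{mo}]\label{conj}
For every positive integer $k$, there is an integer $f(k)$ such that every 3-connected graph on at least $f(k)$ vertices has a contractible set of order $k$.
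\end{conj}

Kriesell \cite{kriesell} proved the case $k=4$, and Vlasova \cite{vlasova} the case $k=5$. For general $k$, Kriesell \cite{kriesell} showed that the statement holds if the deleted set need not be connected. Karpov \cite{karpov} found, for $k\ge5$, a contractible set of order between $k$ and $2k-4$ in every 3-connected graph on at least $2k+1$ vertices. Karol \cite{karol} treated graphs of minimum degree at least about $2k/3$.

There are also some classes in which the conjecture is known for all $k$. It was recently proved for cubic graphs \cite{cubic}. Several other classes were considered in \cite{kriesell}, and the following two are the closest to our work.

\begin{thm}[\cite{kriesell}]\label{thm:known}
Conjecture~\ref{conj} holds for Halin graphs, and for 5-connected graphs of bounded maximum degree.
\end{thm}

We do not prove Conjecture~\ref{conj} in full. We prove it in two classes, which extend the two parts of Theorem~\ref{thm:known}. Both allow vertices of degree three next to vertices of arbitrarily large degree. This is a real difficulty: once a vertex of large degree has been deleted, a long path of its neighbors may have to be deleted all at once, and the order of the deleted set then jumps over $k$.

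Our first result concerns the graphs that decompose completely along cuts of order three. Halin graphs are among them.

\begin{thm}\label{thm:tw}
For every positive integer $k$, every 3-connected graph of treewidth three on at least $4k+1$ vertices has a contractible set of order $k$.
\end{thm}

The second concerns graphs at the other extreme.

\begin{defn}
A graph $G$ is {\rm $k$-inseparable} if there is no partition $(A,S,B)$ of $V(G)$ such that $|S|\le 4$, $|A|\ge k$, $|B|\ge k$, and no edge joins $A$ to $B$.
\end{defn}

\begin{thm}\label{thm:insep}
For every positive integer $k$, every sufficiently large 3-connected $k$-inseparable graph has a contractible set of order $k$.
\end{thm}

A 5-connected graph is $k$-inseparable for every $k$. If $|N(X)|\ge\varepsilon|X|$ whenever $|X|\le |V(G)|/2$, then $G$ is $k$-inseparable for every $k>4/\varepsilon$. Note that a $k$-inseparable graph may have many cuts of order three, with arbitrary graphs on their small sides.

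Both proofs rest on one inequality (Proposition~\ref{prop:two}). If a part of the graph with three neighbors can be deleted only in a few large steps starting from one neighbor, then it can be deleted in many small steps starting from either of the others. Sumset arguments then turn the number of steps into a set of the exact order.

Section~\ref{sec:prel} collects facts on connectivity and sumsets. Section~\ref{sec:triads} proves the inequality, and Section~\ref{sec:strips} applies it to chains of blocks. The proofs of Theorems~\ref{thm:tw} and~\ref{thm:insep} are completed in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Every single vertex of a 3-connected graph is contractible, so we fix $k\ge2$.

Let $Y$ and $Z$ be disjoint vertex sets of a graph $G$. We say that $Y$ is \textit{attached} to $Z$ if every $y\in Y$ is joined to $Z$ by two paths in $G[Y\cup Z]$ that share only $y$. By Menger's theorem, this means that after any one vertex is deleted from $G[Y\cup Z]$, every remaining vertex of $Y$ still has a path to $Z$. An \textit{ear} of $Z$ is a path of length at least two that meets $Z$ exactly in its two distinct ends. The following facts are used throughout, often without mention.

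\begin{obs}\label{obs}
Let $Y$ and $Z$ be disjoint vertex sets of $G$.
\begin{itemize}
\item[\rm(i)] Let $Y$ be attached to $Z$. If $Y'$ is attached to $Y\cup Z$, then $Y\cup Y'$ is attached to $Z$. If $Z\subseteq Z'$, then $Y\setminus Z'$ is attached to $Z'$.
\item[\rm(ii)] If $Y$ is attached to $Z$ and $G[Z]$ is 2-connected, then so is $G[Y\cup Z]$.
\item[\rm(iii)] The interior of an ear of $Z$ is attached to $Z$, and every non-empty set attached to $Z$ contains the interior of an ear of $Z$.
\item[\rm(iv)] If $G$ is 3-connected, $|Z|\ge2$ and $|N(Y)\setminus Z|\le1$, then $Y$ is attached to $Z$.
\item[\rm(v)] Let $Z\subseteq Z'$, where $Z'$ is disjoint from $Y+x$. Suppose that $Y$ is attached to $Z+x$ and contains the interior of a path from $x$ to $Z$. If $x$ has a neighbor in $Z'\setminus Z$, then $Y+x$ is attached to $Z'$.
\end{itemize}
\end{obs}

Indeed, (i)--(iv) follow from Menger's theorem. In (v), the path and the additional neighbor form an ear of $Z'$ through $x$, and (i) applies. By (ii) and (iv), if $G$ is 3-connected and $G[H]$ is 2-connected, then every component of $G-H$ is contractible.

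\begin{thm}[\cite{mader}]\label{thm:mader}
Every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{thm}

For a set $A$ of nonnegative integers, let
\[\mu(A)=|A\cap[0,k-1]|-\frac k2.\]
Part (i) of the next lemma is the classical pigeonhole argument for sumsets.

\begin{lem}\label{lem:sum}
Let $A$ and $B$ be sets of nonnegative integers with $k-1\notin A+B$.
\begin{itemize}
\item[\rm(i)] It holds that $\mu(A)+\mu(B)\le0$.
\item[\rm(ii)] If $0\in A\subseteq[0,p]$ and $0\in B\subseteq[0,q]$, where $p,q\le k-1$ and $p+q\ge k-2$, then
\[\mu(A+B)\ge\Big(|A|-1-\frac p2\Big)+\Big(|B|-1-\frac q2\Big).\]
\end{itemize}
\end{lem}

\begin{proof}
There is no $x\in A$ with $k-1-x\in B$, which gives (i).

For (ii), let $p'=\max A$ and $q'=\max B$. Each of $A\cup(p'+B)$ and $B\cup(q'+A)$ is a subset of $A+B$ with $|A|+|B|-1$ elements. If $p'+q'\le k-2$, then $\mu(A+B)\ge|A|+|B|-1-k/2$, which suffices since $k\le p+q+2$.

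Otherwise, let $A'=A\cap[k-1-q',p']$ and $B'=B\cap[k-1-p',q']$. The map $x\mapsto k-1-x$ is a bijection between these two intervals, so $|A'|+|B'|\le p'+q'-k+2$. By symmetry, assume that $|B'|\le(p'+q'-k+2)/2$. At most $|B'|$ elements of $A\cup(p'+B)$ exceed $k-1$. Hence $\mu(A+B)\ge|A|+|B|-2-(p'+q')/2$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $s\ge1$. For each $j\in[1,s]$, let $1\le d_j\le k-1$, and let $A_j,U_j\subseteq[0,d_j]$ both contain $0$ and $d_j$ and satisfy $|A_j|+|U_j|\ge d_j+3$. Put $d=\sum_jd_j$, $A=\sum_jA_j$ and $U=\sum_jU_j$. Suppose that sets $T$ and $T'$ of nonnegative integers satisfy $0\in T$, $k-1\notin T'$, and
\[k-1\notin T+(U\setminus\{d\}),\qquad T'\supseteq(A\setminus\{d\})\cup(d+1+T).\]
Then $\mu(T')\ge\mu(T)$. If $d\ge k$ or $d\in T'$, then $\mu(T')\ge\mu(T)+1$.
\end{lem}

\begin{proof}
We have $|A_1+A_2|\ge|A_1|+|A_2|-1$, and likewise for $U_1+U_2$. So two indices with $d_1+d_2\le k-1$ can be merged into one. Thus we may assume that $s=1$ or $d_1+d_2\ge k$.

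Suppose that $s=1$. Then $T$ has at most $d+1-(|U|-1)\le|A|-1$ elements in $[k-1-d,k-1]$. The elements of $T$ below this interval give distinct elements of $T'\cap[d+1,k-1]$. In addition, $T'$ has at least $|A|-1$ elements in $[0,d-1]$. Both assertions follow.

Suppose that $d_1+d_2\ge k$. Since $d\ge k$, the number $k-1$ lies in none of $A$, $U$ and $T+U$. Lemma~\ref{lem:sum}~(ii) gives $\mu(A_1+A_2)+\mu(U_1+U_2)\ge2$, and Lemma~\ref{lem:sum}~(i) gives $\mu(T)\le-\mu(U_1+U_2)$. Hence $\mu(T')\ge\mu(A_1+A_2)\ge\mu(T)+2$.
\end{proof}

\section{Contractions and graphs with three terminals}\label{sec:triads}

A \textit{triad} is a graph with three distinguished vertices $a,b,c$, its \textit{terminals}, in which every other vertex $y$ is joined to $a$, $b$ and $c$ by three paths that share only $y$. We refer to a triad by its set $Q$ of non-terminals, which may be empty.

A set $X\subseteq Q$ is an \textit{$a$-set} if $X+a$ induces a connected graph and $Q\setminus X$ is attached to $\{b,c\}$. Both $\emptyset$ and $Q$ are $a$-sets. Let $S_a(Q)$ be the set of orders of the $a$-sets, and let $\lambda_a(Q)$ be the largest number of $a$-sets in a chain under inclusion. Clearly $|S_a(Q)|\ge\lambda_a(Q)$. We put
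\[v_a(Q)=|S_a(Q)|-1-\frac{|Q|}2,\]
and use the same notation for $b$ and $c$.

Let $X$ be an $a$-set, and contract $X+a$ to a single vertex, again called $a$. The result is a triad on $Q\setminus X$. Indeed, consider at most two vertices that separate a vertex from the terminals. They cannot include $a$, since $Q\setminus X$ is attached to $\{b,c\}$, and so they would form such a separator in the original triad. The $a$-sets of the new triad are the sets $X'\setminus X$, where $X'\supseteq X$ is an $a$-set of $Q$.

\subsection{Contracting a minimal set}

The following is a form of the non-separating ear lemma; see \cite{tutte63,cm}. We include a proof.

\begin{lem}\label{lem:minimal}
Let $P$ be a minimal non-empty $a$-set of $Q$, and let $Z=(Q\setminus P)\cup\{b,c\}$. Then every vertex of $P$ is adjacent to $a$. If $|P|\ge2$, then $P$ is the interior of an ear of $Z$, and this ear contains every edge that meets $P$ and avoids $a$.
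\end{lem}

\begin{proof}
Let $M=N(a)\cap P$, which is non-empty. Let $R\subseteq P$ be the interior of an ear of $Z$, and let $K$ be the component containing $a$ of the graph induced by $(P\setminus R)+a$. A vertex of $P\setminus(K\cup R)$ has paths to $b$ and $c$ that avoid $a$ and share only their first vertex. They meet $Z\cup R$ before they can meet $K$. Hence $P\setminus K$ is attached to $Z$, and $K\setminus\{a\}$ is an $a$-set. By minimality it is empty. Thus $M\subseteq R$ for every such $R$.

Suppose that $y\in P\setminus M$. Take three paths from $y$ to the terminals, and stop each at its first vertex in $Z+a$. If one of them ends in $a$, then it contains a vertex of $M$ that is missed by the ear formed by the other two. Otherwise they form three ears whose only common inner vertex is $y$, so that $M=\emptyset$. Both are contradictions.

Hence $P=M$, and every ear of $Z$ with interior in $P$ has interior exactly $P$. Such an ear exists. If $|P|\ge2$, then any further edge from $P$ to $P\cup Z$ would give a shorter one.
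\end{proof}

\begin{lem}\label{lem:step}
Let $P$ be a minimal non-empty $a$-set of $Q$, and let $Q'=Q\setminus P$ be the triad obtained by contracting $P+a$. Then
\[\lambda_b(Q)\ge\lambda_b(Q')+|P|-1,\]
and the inequality is strict if $Q'=\emptyset$.
\end{lem}

\begin{proof}
If $Q'=\emptyset$, then $P$ is the interior of a path from $b$ to $c$, and its $|P|+1$ initial segments are $b$-sets. So assume that $Q'\ne\emptyset$.

Let $X$ be a $b$-set of $Q'$, and put $Y=Q'\setminus X$. Let $P'\subseteq P$ contain all vertices of $P$ with a neighbor in $Y$. Suppose that $P'$ is empty, or is connected and has a neighbor in $Y+c$. Then
\begin{equation}\label{eq:lift}
\text{$Y\cup P'$ is attached to $\{a,c\}$ in the original triad.}
\end{equation}
To see this, delete one vertex. If it lies in $P'+a$, then every vertex of $Y$ still reaches $c$ inside $Y+c$. Otherwise every remaining vertex of $Y$ reaches $c$, $a$ or $P'$. The vertices of $P'$ are adjacent to $a$, and they reach $c$ if $a$ is deleted. This proves \eqref{eq:lift}.

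Now take a longest chain $\emptyset=X_1\subset\cdots\subset X_\lambda=Q'$ of $b$-sets of $Q'$.

\medskip
\noindent\textbf{(Case 1)} Suppose that $P=\{p\}$. Keep $X_i$ if $p$ has a neighbor in $(Q'\setminus X_i)+c$. Otherwise $p$ has a neighbor in $X_i+b$, and we replace $X_i$ by $X_i+p$. By \eqref{eq:lift}, we obtain a chain of $\lambda$ $b$-sets of $Q$.

\medskip
\noindent\textbf{(Case 2)} Suppose that $P$ is the interior of the ear $up_1\ldots p_\ell v$, where $\ell\ge2$. We claim that some $X_i+b$ contains exactly one of $u$ and $v$. The first of these sets contains at most one of them, and the last at least one. So otherwise $u,v\in X_{i+1}\setminus X_i$ for some $i$. As the chain is longest, this difference is a minimal non-empty $b$-set after $X_i+b$ is contracted. By Lemma~\ref{lem:minimal}, it has only two edges to outside vertices other than $b$, and these end in distinct vertices. But $u$ and $v$ are both adjacent to $a$ in the triad $Q'$, a contradiction.

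By symmetry, let $X_j$ be the last set with $u\in X_j+b$ and $v\notin X_j+b$. Keep $X_1,\ldots,X_j$, insert the sets $X_j\cup\{p_1,\ldots,p_h\}$ for $1\le h\le\ell-1$, and replace each later $X_i$ by $X_i\cup P$. By \eqref{eq:lift}, we obtain a chain of $\lambda+\ell-1$ $b$-sets of $Q$.
\end{proof}

\subsection{Comparing the terminals}

\begin{prop}\label{prop:two}
Every non-empty triad $Q$ satisfies $\lambda_a(Q)+\lambda_b(Q)\ge|Q|+3$. In particular, $v_a(Q)+v_b(Q)\ge1$.
\end{prop}

\begin{proof}
Take $P$ and $Q'$ as in Lemma~\ref{lem:step}. If $Q'=\emptyset$, then $\lambda_a(Q)=2$ and $\lambda_b(Q)\ge|Q|+1$. Otherwise $\lambda_a(Q)\ge\lambda_a(Q')+1$, and the inequality follows by induction from Lemma~\ref{lem:step}.
\end{proof}

We also need a version that counts only the small $a$-sets.

\begin{lem}\label{lem:three}
Let $Q$ be a non-empty triad, let $0\le t\le|Q|$, and put $\pi=|S_a(Q)\cap[0,t-1]|-t/2$. Then $\pi+v_b(Q)+v_c(Q)\ge1$.
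\end{lem}

\begin{proof}
For $t=0$ this is Proposition~\ref{prop:two}. For $t\ge1$, contract minimal non-empty $a$-sets one after another, until their total order $t'$ is at least $t$. The number $h$ of contractions is at most $|S_a(Q)\cap[0,t-1]|$. Apply Lemma~\ref{lem:step} at each contraction, for both $b$ and $c$. Then apply Proposition~\ref{prop:two} to the remaining triad, or use the strict inequality if it is empty. We obtain
\[\lambda_b(Q)+\lambda_c(Q)\ge(|Q|-t'+3)+2(t'-h)\ge|Q|+3-2\pi.\]
Thus $v_b(Q)+v_c(Q)\ge1-2\pi$. Averaging this with $v_b(Q)+v_c(Q)\ge1$ gives the lemma.
\end{proof}

We note a consequence for arbitrary 3-connected graphs.

\begin{cor}
Every 3-connected graph on $n$ vertices has contractible sets of at least $(n-2)/2$ different orders.
\end{cor}

\begin{proof}
Choose a path $acb$, and regard the graph as a triad $Q$ with these terminals. By Proposition~\ref{prop:two}, we may assume that $|S_a(Q)|\ge n/2$. Since $bc$ is an edge, $X+a$ is contractible for every $a$-set $X\neq Q$.
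\end{proof}

\section{Strips and inseparable graphs}\label{sec:strips}

In this section, $G$ is a 3-connected $k$-inseparable graph with no contractible set of order $k$.

\subsection{Strips}

Let $B$ be a proper subset of $V(G)$ containing distinct vertices $a$ and $b$. Put $I=B\setminus\{a,b\}$ and $Z=V(G)\setminus B$, and let $\Gamma$ be $G[B]$ with the edge $ab$ deleted if it is present.

\begin{defn}
The set $B$ is a {\rm strip} from $a$ to $b$ if $\Gamma$ is connected and the following hold.
\begin{itemize}
\item[\rm(1)] The blocks of $\Gamma$ can be listed as $\Gamma_1,\ldots,\Gamma_m$ with $x_{i-1},x_i\in V(\Gamma_i)$, where $a=x_0,x_1,\ldots,x_m=b$ are distinct and $x_1,\ldots,x_{m-1}$ are the cut vertices.
\item[\rm(2)] Every component of $\Gamma_i-\{x_{i-1},x_i\}$ has fewer than $k$ vertices, for each $i$.
\end{itemize}
The strip is {\rm firm} if $G-I$, $G-I-a$ and $G-I-b$ are 2-connected.
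\end{defn}

Identify all vertices of $Z$ to one vertex $z$. Then each component in (2) becomes a triad with terminals $x_{i-1},x_i,z$. Indeed, a separator of order at most two that avoids $z$ would contradict the 3-connectivity of $G$, and one that contains $z$ would contradict the 2-connectivity of $\Gamma_i$. Since $\Gamma+ab$ is 2-connected, $I$ likewise becomes a triad with terminals $a,b,z$.

\begin{lem}\label{lem:exist}
Let $a,b\in B_0\subset V(G)$ be distinct. If $G[B_0]-ab$ is connected and $|V(G)\setminus B_0|\ge k+2$, then there is a strip $B\subseteq B_0$ from $a$ to $b$ such that $B_0\setminus B$ is attached to $V(G)\setminus B_0$.
\end{lem}

\begin{proof}
Take a minimal $B\subseteq B_0$ containing $a$ and $b$ such that $\Gamma$ is connected and $B_0\setminus B$ is attached to $V(G)\setminus B_0$. Then
\begin{equation}\label{eq:sep}
\text{every non-empty $Y\subseteq I$ attached to $Z$ separates $a$ from $b$ in $\Gamma$.}
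\end{equation}
Otherwise the component of $\Gamma-Y$ containing $a$ and $b$ could replace $B$, because the other components are attached to $Z\cup Y$.

By \eqref{eq:sep} and Observation~\ref{obs}~(iv), for every vertex $x$, each component of $\Gamma-x$ contains $a$ or $b$. This gives (1).

Let $K$ be a component of $\Gamma_i-\{x_{i-1},x_i\}$, and suppose that it has three neighbors in $Z$. If $\Gamma_i-K$ has a path from $x_{i-1}$ to $x_i$, then an ear of $Z$ through $K$ contradicts \eqref{eq:sep}. Otherwise $K$ contains the non-empty interiors of two internally disjoint paths from $x_{i-1}$ to $x_i$. Partition $K$ into two connected sets, each containing one of these interiors. One of the sets has two neighbors in $Z$, and an ear through it again contradicts \eqref{eq:sep}.

Hence $|N(K)|\le4$, and at least $k$ vertices of $Z$ lie outside $N(K)$. As $G$ is $k$-inseparable, $|K|<k$.
\end{proof}

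For a strip, let $S_a$ be the set of orders of those $X\subseteq I$ for which $X+a$ is connected and $I\setminus X$ is attached to $Z+b$. Define $S_b$ symmetrically. If the strip is firm, then each such $X+a$ is contractible, and so $k-1\notin S_a\cup S_b$.

\begin{lem}\label{lem:strip}
A firm strip with $m$ blocks and $|I|\ge k$ satisfies
\[\mu(S_a)+\mu(S_b)\ge\max\{1,\lfloor m/2\rfloor\}.\]
\end{lem}

\begin{proof}
Let $L_i$ and $R_i$ consist of the vertices of $I\setminus\{x_i\}$ in $\Gamma_1\cup\cdots\cup\Gamma_i$ and in $\Gamma_{i+1}\cup\cdots\cup\Gamma_m$, respectively. For $i\ge1$, let $\mathcal L_i$ be the set of orders of those $X\subseteq L_i$ for which $X+x_i$ is connected and $L_i\setminus X$ is attached to $Z+a$. For $i<m$, define $\mathcal R_i$ in the same way, using $R_i$ and $Z+b$. All these sets contain $0$ by Observation~\ref{obs}~(iv), and $\mathcal R_0=S_a$ and $\mathcal L_m=S_b$. Put
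\[T_0=\{t\in[0,k-1]:k-1-t\notin S_a\},\qquad T_i=\mathcal L_i\cup(|L_i|+1+T_0)\quad(i\ge1).\]
Then $0\in T_i$ for all $i$, and $\mu(T_0)=-\mu(S_a)$. Since $|L_m|\ge k$, we have $\mu(T_m)=\mu(S_b)$ and $k-1\notin T_m$. Moreover,
\begin{equation}\label{eq:pig}
k-1\notin T_i+\mathcal R_i\qquad(0\le i<m).
\end{equation}
For $i=0$ this is the definition of $T_0$. For $i\ge1$, a set counted by $\mathcal L_i$ and a set counted by $\mathcal R_i$ form a contractible set together with $x_i$, as $G-I$ is 2-connected. The other elements of $T_i$ are covered by the inclusion $|L_i|+1+\mathcal R_i\subseteq S_a$.

We now compare $T_i$ with $T_{i+1}$. Let $E=V(\Gamma_{i+1})\setminus\{x_i,x_{i+1}\}$ and $d=|E|$. By the definitions, $d+1+T_i\subseteq T_{i+1}$. If $\Gamma_{i+1}$ is an edge, then $0\in T_{i+1}$ and $k-1\notin T_i$ give $\mu(T_{i+1})\ge\mu(T_i)+1$.

Otherwise, let $K_1,\ldots,K_s$ be the components of $G[E]$, regarded as triads, and put
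\[U=\sum_jS_{x_i}(K_j),\qquad A=\sum_jS_{x_{i+1}}(K_j).\]
Let $X\ne E$ be a union of $x_i$-sets, one from each $K_j$. Then $E\setminus X$ is attached to $Z+x_{i+1}$, and contains the interior of a path from $x_{i+1}$ to $Z$. It follows that $R_i\setminus X$ is attached to $Z+b$. This is immediate if $i+1=m$, and otherwise we apply Observation~\ref{obs}~(v) with $Z'=(Z\cup R_{i+1})+b$. Thus $U\setminus\{d\}\subseteq\mathcal R_i$, and symmetrically $A\setminus\{d\}\subseteq\mathcal L_{i+1}$.

By \eqref{eq:pig}, Proposition~\ref{prop:two} and Lemma~\ref{lem:transfer}, we get $\mu(T_{i+1})\ge\mu(T_i)$. There is a gain of at least one if $d\ge k$, and in particular if $m=1$. There is also such a gain if $i\ge1$ and $\Gamma_i$ is not an edge. In that case $x_i$ has two neighbors in $L_i+a$, so $L_i+x_i$ is attached to $Z+a$ and $d\in\mathcal L_{i+1}$.

Hence no block decreases $\mu$, and one of any two consecutive blocks increases it by at least one. The lemma follows.
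\end{proof}

\subsection{Components outside a 2-connected subgraph}

Put $D=k(2k+3)$.

\begin{prop}\label{prop:diam}
If $G[H]$ is 2-connected and $|H|\ge k+2$, then every component of $G-H$ has diameter at most $D$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be nonadjacent vertices of a component $C$. Apply Lemma~\ref{lem:exist} with $B_0=C$, and note that $G[Z]$ is 2-connected. By (2), the distance from $a$ to $b$ in $C$ is at most $km$. So suppose that $m\ge2k+4$.

If $\Gamma_1$ is an edge, let $a'=x_0$; this vertex has two neighbors in $Z$. Otherwise let $a'=x_1$; then $V(\Gamma_1)\setminus\{x_1\}$ is attached to $Z$ and contains two neighbors of $a'$. Choose $b'\in\{x_{m-1},x_m\}$ in the same way. The blocks between $a'$ and $b'$ then form a firm strip with at least $2k+2$ blocks. Lemma~\ref{lem:strip} gives $\mu(S_{a'})+\mu(S_{b'})\ge k+1$. This is impossible, since $\mu$ is at most $k/2$.
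\end{proof}

\begin{cor}\label{cor:add}
If $G[H]$ is 2-connected and $x\notin H$, then there is a set $H'\supseteq H+x$ such that $G[H']$ is 2-connected and $|H'|\le|H|+2D+4$.
\end{cor}

\begin{proof}
Take three paths $P_1,P_2,P_3$ from $x$ to $H$ that share only $x$, of minimum total length, with $P_3$ longest. Let $H'=H\cup V(P_1)\cup V(P_2)$. If $P_1$ or $P_2$ has length more than $D+2$, then so does $P_3$, and $|H'|\ge k+2$. The interior of $P_3$ lies in one component of $G-H'$, so Proposition~\ref{prop:diam} allows us to shorten $P_3$, a contradiction.
\end{proof}

\begin{prop}\label{prop:tough}
If $G[H]$ is 2-connected and $|H|\ge k+4$, then $G-H$ has at most $(8+k2^k)|H|$ components.
\end{prop}

\begin{proof}
For a family $\mathcal C$ of components of $G-H$, let $G_{\mathcal C}$ be induced by $H$ and the members of $\mathcal C$. Choose a minimal family $\mathcal C$ such that, for every $S\subset H$ with $|S|\le2$, the set $H\setminus S$ lies in one component of $G_{\mathcal C}-S$. The family of all components has this property.

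\begin{clm}\label{claim:cert}
It holds that $|\mathcal C|<8|H|$, and $G_{\mathcal C}-a$ is 2-connected for every $a\in H$.
\end{clm}

\begin{proof}
By minimality, each $C\in\mathcal C$ has two neighbors $x_C,y_C$ that are separated in $G_{\mathcal C\setminus\{C\}}$ by at most two other vertices of $H$. The pairs $x_Cy_C$ are therefore distinct, and the graph they form on $H$ has no 4-connected subgraph. Theorem~\ref{thm:mader} gives the bound.

Now delete a vertex $v$ from $G_{\mathcal C}-a$. The set $H\setminus\{a,v\}$ lies in one component, by the choice of $\mathcal C$ if $v\in H$ and by the 2-connectivity of $G[H]$ otherwise. Every other vertex has a path to this set, since $G$ is 3-connected.
\end{proof}

Let $C\notin\mathcal C$ be a component of $G-H$, and choose two of its neighbors $a$ and $b$. Apply Lemma~\ref{lem:exist} with $B_0=C\cup\{a,b\}$. By Claim~\ref{claim:cert} and Observation~\ref{obs}, the graphs $G-C$, $G-C-a$ and $G-C-b$ are 2-connected. Hence the strip is firm.

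We claim that, after possibly exchanging $a$ and $b$, the number $k-1$ is a sum of elements of $S_a$, with repetitions allowed. If $|I|\ge k$, then we may assume $\mu(S_a)>0$ by Lemma~\ref{lem:strip}, and so $k-1\in S_a+S_a$.

Suppose that $q=|I|\le k-1$. Then $q\in S_a\cap S_b$. By Proposition~\ref{prop:two}, we may assume that $S_a$ has more than $q/2$ elements in $[0,q-1]$. Two of them, possibly equal, have a sum congruent to $k-1$ modulo $q$. This sum is at most $2q-2<k-1+q$, and hence at most $k-1$. Adding copies of $q$ proves the claim.

Label $C$ by the pair $(a,S_a\cap[0,k-1])$. Suppose that $k$ components have the same label. Then we can choose in each of them a possibly empty set $X_C$, counted by its set $S_a$, so that the orders sum to $k-1$. Each $C\setminus X_C$ is attached to $H\setminus\{a\}$. By Claim~\ref{claim:cert}, the sets $X_C$ together with $a$ form a contractible set of order $k$, a contradiction. There are at most $2^k|H|$ labels, and the proposition follows.
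\end{proof}

\section{Proofs of Theorems~\ref{thm:tw} and~\ref{thm:insep}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:tw}}

Suppose that $G$ is a counterexample. It is a spanning subgraph of a 3-tree $G^*$; see \cite{bodlaender}. A \textit{cell} with terminals $a,b,c$ is a union $Q$ of some, but not none and not all, of the components of $G^*-\{a,b,c\}$, where $abc$ is a triangle of $G^*$. Since $G$ is 3-connected, $G[Q\cup\{a,b,c\}]$ is a triad. We call $Q$ \textit{large} if $|Q|\ge k$, and write
\[\mu_a(Q)=\mu(S_a(Q)),\qquad \Sigma(Q)=\mu_a(Q)+\mu_b(Q)+\mu_c(Q).\]

The set $\overline Q=V(G)\setminus(Q\cup\{a,b,c\})$ is also a cell. Let $X\ne Q$ and $X'\ne\overline Q$ be $a$-sets of these two cells. Then $Q\setminus X$ and $\overline Q\setminus X'$ give a cycle through $b$ and $c$, and their remaining vertices are attached to it. Hence
\begin{equation}\label{eq:two}
\text{$(X\cup X')+a$ is contractible.}
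\end{equation}
In particular, $k-1\notin S_a(Q)$ whenever $Q$ is large.

Suppose that $Q$ is a single component of $G^*-\{a,b,c\}$. By the structure of 3-trees, there is a vertex $r\in Q$ adjacent to $a,b,c$ in $G^*$ and a partition
\begin{equation}\label{eq:split}
Q=\{r\}\cup D_a\cup D_b\cup D_c,
\end{equation}
where $D_a$, $D_b$ and $D_c$ are empty or are cells with terminals $\{r,b,c\}$, $\{r,a,c\}$ and $\{r,a,b\}$, respectively. The next claim holds for every permutation of $a,b,c$.

\begin{clm}\label{claim:comp}
In the situation of \eqref{eq:split}, let $d=|D_b|+|D_c|$ and $A=S_a(D_b)+S_a(D_c)$.
\begin{itemize}
\item[\rm(i)] If $D_a\ne\emptyset$, then $S_a(Q)\supseteq(A\setminus\{d\})\cup(d+1+S_r(D_a))$. If also $r$ has two neighbors in $D_a\cup\{b,c\}$, then $d\in S_a(Q)$.
\item[\rm(ii)] If $X_b\ne D_b$ and $X_c\ne D_c$ are $a$-sets of $D_b$ and $D_c$, then $X_b\cup X_c$ is an $a$-set of $Q$.
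\item[\rm(iii)] If $D_a$ is large, then $\mu_b(Q)\ge\mu_b(D_a)$.
\item[\rm(iv)] Let $X_a,X_b,X_c$ be $r$-sets of $D_a,D_b,D_c$. If $X_a\ne D_a$ and $X_b\cup X_c\ne D_b\cup D_c$, then $(X_a\cup X_b\cup X_c)+r$ is contractible.
\end{itemize}
\end{clm}

\begin{proof}
Since $Q$ is a triad, there is a path from $r$ to $a$ whose interior, possibly empty, lies in $D_b\cup D_c$.

(i) This path shows that $(D_b\cup D_c\cup X)+r$ is an $a$-set of $Q$ for every $r$-set $X$ of $D_a$. Next remove $a$-sets from $D_b$ and $D_c$, and let $Y$ be what remains of $D_b\cup D_c$. The set $D_a$ is attached to $\{b,c\}$ and contains a neighbor of $r$. If $Y\neq\emptyset$, then $Y+r$ is attached to $D_a\cup\{b,c\}$ by Observation~\ref{obs}~(v). If $Y=\emptyset$, the same holds under the additional assumption.

(ii) The sets $D_b\setminus X_b$ and $D_c\setminus X_c$ give an ear of $\{b,c\}$ through $r$. The other vertices of $Q\setminus(X_b\cup X_c)$ are attached to this ear.

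(iii) Let $X\ne D_a$ be a $b$-set of $D_a$. A path from $r$ to $c$ through $D_a\setminus X$ and the above path from $r$ to $a$ form an ear of $\{a,c\}$. The other vertices of $Q\setminus X$ are attached to this ear, so $X$ is a $b$-set of $Q$.

(iv) As in \eqref{eq:two}, the set $Z'=\overline Q\cup(D_a\setminus X_a)\cup\{b,c\}$ induces a 2-connected graph. The vertex $a$ has a neighbor in $\overline Q$. By Observation~\ref{obs}~(v), $((D_b\setminus X_b)\cup(D_c\setminus X_c))+a$ is attached to $Z'$.
\end{proof}

\begin{clm}\label{claim:main}
Every large cell $Q$ satisfies $\Sigma(Q)>0$.
\end{clm}

\begin{proof}
We use induction on $|Q|$. If $|Q|=k$, then $\mu_x(Q)=v_x(Q)$ for each terminal $x$, and Proposition~\ref{prop:two} applies. So let $|Q|>k$.

Suppose that $Q$ is a disjoint union of two cells $Q_1$ and $Q_2$ with the same terminals. Then $S_x(Q)\supseteq S_x(Q_1)+S_x(Q_2)$ for each terminal $x$. If some $Q_i$ is large, then $\Sigma(Q)\ge\Sigma(Q_i)>0$. Otherwise Lemma~\ref{lem:sum}~(ii) gives $\mu_x(Q)\ge v_x(Q_1)+v_x(Q_2)$, and Proposition~\ref{prop:two} applies again. Hence we may assume \eqref{eq:split}.

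\medskip
\noindent\textbf{(Case 1)} Suppose that at least two parts are large, say $D_a$ and $D_b$. By Claim~\ref{claim:comp}~(iv) and (ii), together with Lemma~\ref{lem:sum}~(i),
\[\mu_r(D_a)+\mu_r(D_b)\le0\qquad\text{and}\qquad\mu_c(D_a)+\mu_c(D_b)\le0.\]
So the smaller of $\mu_c(D_a)$ and $\mu_c(D_b)$ is at most $0$. Claim~\ref{claim:comp}~(iii) now gives
\[\mu_c(Q)\ge\mu_c(D_a)+\mu_c(D_b),\qquad\mu_b(Q)\ge\mu_b(D_a),\qquad\mu_a(Q)\ge\mu_a(D_b).\]
Thus $\Sigma(Q)\ge\Sigma(D_a)+\Sigma(D_b)>0$.

\medskip
\noindent\textbf{(Case 2)} Suppose that exactly one part is large, say $D_a$. By Claim~\ref{claim:comp}~(iii), it suffices to show that $\mu_a(Q)\ge\mu_r(D_a)$. If $D_b=D_c=\emptyset$, this follows from $S_a(Q)\supseteq\{0\}\cup(1+S_r(D_a))$.

Otherwise apply Lemma~\ref{lem:transfer} with $T=S_r(D_a)$ and $T'=S_a(Q)$, taking as $(A_j,U_j)$ the pairs $(S_a(K),S_r(K))$ for the non-empty $K\in\{D_b,D_c\}$. Its hypotheses hold by Proposition~\ref{prop:two} and Claim~\ref{claim:comp}~(i) and (iv).

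\medskip
\noindent\textbf{(Case 3)} Suppose that no part is large. Since $|D_a|+|D_b|+|D_c|\ge k$, at least two parts are non-empty. We show that if $D_a\ne\emptyset$, then there is a number $\pi_a$ such that
\begin{equation}\label{eq:base}
\mu_a(Q)\ge v_a(D_b)+v_a(D_c)+\pi_a-\tfrac12,\qquad\pi_a+v_b(D_a)+v_c(D_a)\ge1.
\end{equation}
Let $d$ and $A$ be as in Claim~\ref{claim:comp}. If $d\ge k$, then $\pi_a=0$ works, by Claim~\ref{claim:comp}~(i), Lemma~\ref{lem:sum}~(ii) and Proposition~\ref{prop:two}. If $d\le k-1$, put $t=k-1-d<|D_a|$ and $\pi_a=|S_r(D_a)\cap[0,t-1]|-t/2$. By Claim~\ref{claim:comp}~(i), the number of elements of $S_a(Q)\cap[0,k-1]$ other than $d$ is at least
\[|A|-1+\pi_a+\frac t2\ge v_a(D_b)+v_a(D_c)+\pi_a+\frac{k-1}2.\]
This gives the first inequality of \eqref{eq:base}, and Lemma~\ref{lem:three} gives the second.

If all three parts are non-empty, then summing \eqref{eq:base} over the terminals gives $\Sigma(Q)\ge3-\frac32>0$.

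Finally, suppose that $D_a=\emptyset$. Apply Lemma~\ref{lem:sum}~(ii) to $S_a(D_b)\setminus\{|D_b|\}$ and $S_a(D_c)\setminus\{|D_c|\}$, with $p=|D_b|-1$ and $q=|D_c|-1$. By Claim~\ref{claim:comp}~(ii), we obtain
\[\mu_a(Q)\ge v_a(D_b)+v_a(D_c)-1.\]
Since $r$ has degree at least three, we may assume by symmetry that it has two neighbors in $D_b\cup\{a,c\}$. Then $|D_c|\in S_b(Q)$ by Claim~\ref{claim:comp}~(i). This element was not counted in \eqref{eq:base} for the terminal $b$, so that bound improves by one. Summing the three bounds gives $\Sigma(Q)\ge2-1-\frac12-\frac12+1>0$.
\end{proof}

The 3-tree $G^*$ has a vertex of degree three, and its non-neighbors form a cell of order $|V(G)|-4\ge k$. Take a smallest large cell $Q$. It is a union of two smaller cells or has the form \eqref{eq:split}, so $|Q|\le3k-2$. Hence $|\overline Q|\ge(4k+1)-3-(3k-2)=k$, and Claim~\ref{claim:main} gives $\Sigma(Q)+\Sigma(\overline Q)>0$. On the other hand, \eqref{eq:two} and Lemma~\ref{lem:sum}~(i) give $\mu_x(Q)+\mu_x(\overline Q)\le0$ for each terminal $x$, a contradiction.\qed

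\subsection{Proof of Theorem~\ref{thm:insep}}

Suppose that $G_1,G_2,\ldots$ are 3-connected $k$-inseparable graphs with no contractible set of order $k$, whose orders $n_j$ tend to infinity.

If an edge lies in a 6-connected subgraph, then its deletion creates no new separation of order at most four. It also creates no new contractible set. By Theorem~\ref{thm:mader}, we may therefore assume that $G_j$ has fewer than $12n_j$ edges.

We first set aside the vertices on which the edges concentrate, in the manner of the subsequence splitting argument of Kadec and Pe{\l}czy\'nski \cite{kp}. Call a sequence of sets $Y_j\subseteq V(G_j)$ \textit{negligible} if $|Y_j|=o(n_j)$, and let $e(Y_j)$ be the number of edges meeting $Y_j$. Let $\varphi\le12$ be the supremum of $\limsup_je(Y_j)/n_j$ over all negligible sequences. By a diagonal argument, after passing to a subsequence, there is a negligible sequence $(X_j)$ with $e(X_j)/n_j\to\varphi$. Passing to a subsequence does not increase the supremum. Hence $e(X_j\cup Y_j)-e(X_j)=o(n_j)$ for every negligible sequence $(Y_j)$, and so
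\begin{equation}\label{eq:negl}
\text{a negligible sequence meets only $o(n_j)$ edges of $G_j-X_j$.}
\end{equation}

Since $G_j$ has minimum degree at least three, it has a cycle of length $O(\log n_j)$. Starting from this cycle, apply Corollary~\ref{cor:add} repeatedly. For large $j$, we obtain a set $H_j\supseteq X_j$ such that $G_j[H_j]$ is 2-connected, $|H_j|\ge k+4$, and $(H_j)$ is negligible.

Let $Y_j^0$ contain one vertex from each component of $G_j-H_j$. By Proposition~\ref{prop:tough}, $(Y_j^0)$ is negligible. Let $Y_j^{t+1}$ consist of $Y_j^t$ and its neighbors in $G_j-H_j$. By \eqref{eq:negl} and induction, $(Y_j^t)$ is negligible for every fixed $t$. But Proposition~\ref{prop:diam} gives $Y_j^D=V(G_j)\setminus H_j$. Thus $n_j=|H_j|+|Y_j^D|=o(n_j)$, a contradiction.\qed

\end{document}
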